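\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sN{{\mathscr N}}
\def\sO{{\mathscr O}}
\def\fg{{\mathfrak g}}
\def\e{\varepsilon}
\def\Pic{\operatorname{Pic}}
\def\dv{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Linear series on general covers]{Existence of linear series on general covers of irrational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
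We bound the dimensions of all Brill--Noether loci of a general degree-$m$ cover of a curve of genus $h\geq 1$ with at least $2m-2$ branch points. The excess over the Brill--Noether number is bounded independently of $h$. For ramified double covers, we deduce a necessary and sufficient condition for the existence of a $\fg^r_d$, for every $r$ and every even $d$. For arbitrary $m$, we find the exact minimal degree of a $\fg^r_d$ once the number of branch points is at least $(2m-2)(3r+1)$. We also show that covers with between $2m-2$ and $6m-6$ branch points are Brill--Noether general, the upper limit being optimal for every even $h$.
\end{abstract}

\maketitle

\section{Introduction}

The Brill--Noether theorem says that a general curve of genus $g$ carries a $\fg^r_d$ exactly when
$$\rho(g,r,d):=g-(r+1)(g-d+r)$$
is nonnegative. The corresponding question for a general cover of the projective line was answered by Pflueger \cite{pf1} and by Jensen and Ranganathan \cite{j-r}. We consider here the same question for a general cover $X\to Y$ of a curve of genus $h\geq 1$: which linear series does $X$ carry?

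Much less has been known in this case, even for double covers. The Castelnuovo--Severi inequality forces a series to come from $Y$ when its degree is small compared with the number of branch points, but this is of no use if the number of branch points is fixed and $h$ is large. Aprodu and Farkas \cite{a-f} found the gonality of a general \'etale double cover, and Schwarz \cite{sc} proved that a general \'etale cyclic cover has no $\fg^r_d$ with $\rho<-r$. Double covers with two branch points were studied by Bud \cite{bu}, and Kanev \cite{ka1} constructed special line bundles of degree $g-1$ on arbitrary ramified double covers. As far as we know, no existence criterion has been available which allows $r$, $h$ and the number of branch points all to be arbitrary.

Our results are expressed in terms of the following correction to $\rho$.

\begin{defn}\label{def:excess} Fix $g,r,d$ with $r\geq 0$ and $g-d+r\geq 1$. For an integer $n\geq 2$, the \textbf{excess} $\e(n)$ is the largest value of $\alpha\beta$, taken over integers $\alpha,\beta$ with
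$$0\leq\alpha\leq r,\qquad 0\leq\beta\leq g-d+r-1,\qquad \alpha+\beta\leq n-2.$$
We set $\e(1)=0$.
\end{defn}

Our main application, Theorem \ref{thm:double}, states that if $X$ is a general double cover with $2b>0$ branch points, and $d$ is even, then
$$W^r_d(X)\neq\emptyset\quad\text{if and only if}\quad \rho(g,r,d)+\e(b)\geq 0.$$
The necessity holds for all $d$, and comes from a bound valid in every covering degree. We prove in Theorem \ref{thm:main} that for a general cover of degree $m$ with $2b$ branch points,
$$\dim W^r_d(X)\leq\rho(g,r,d)+\e(b_1)+\dots+\e(b_{m-1})$$
whenever $b=b_1+\dots+b_{m-1}$ with all $b_i$ positive. It follows that $X$ is Brill--Noether general for $m-1\leq b\leq 3(m-1)$, and the upper limit is optimal for even $h$ (Corollary \ref{cor:general}). In the other direction, Theorem \ref{thm:small-rank} shows that for $b\geq(m-1)(3r+1)$, the least degree of a $\fg^r_d$ on $X$ is exactly $m$ times the least degree on $Y$. Unlike the Castelnuovo--Severi inequality, this hypothesis does not involve $h$.

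The proofs degenerate $X$ to $m$ copies of $Y$, with consecutive copies meeting in several nodes which are smoothed at independent rates. After degenerating $Y$ as well, the dual graph is a chain with multiple edges. Chains with two edges in each link are the subject of Cools, Draisma, Payne and Robeva \cite{c-d-p-r}, and our sequences of partitions extend their lattice paths and Pflueger's tableaux \cite{pf2}. Osserman \cite[Corollary 5.2]{os} showed that independent smoothing rates still give the expected dimension when components meet in up to three nodes. The arithmetic progressions which we attach to a multiple edge are those underlying his divisor sequences, and his result can also be used to obtain the Brill--Noether generality in Corollary \ref{cor:general}. Divisors on a single multiple edge with two marked points were studied by Pflueger and Solomon \cite{p-s}. With four or more edges the expected dimension no longer holds. What we add is a measure of the failure which is precise enough to be attained on smooth covers.

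We do not obtain a complete answer in odd degree. The above criterion can fail for odd $d$ (Example \ref{ex:odd}), and for double covers with $b\leq 3r$ our results leave at most one odd value of $d$ undecided for each $r$ (Corollary \ref{cor:sequence}). Nor do we determine the exact dimension of the nonempty loci in general.

\subsection*{Conventions} Curves are projective and connected, and are defined over $\CC$ unless another field is specified. A set of negative dimension is empty. We write
$$k=r+1,\qquad s=g-d+r,\qquad \rho=\rho(g,r,d)=g-ks.$$
For a smooth curve $C$ and $r\geq 1$, we let $d_r(C)$ be the least degree of a $\fg^r_d$ on $C$. A partition $\lambda=(\lambda_0\geq\dots\geq\lambda_r)$ is identified with its set of boxes $\{(j,c):1\leq c\leq\lambda_j\}$, where $j$ is the row and $c$ the column.

\section{Background on covers and metric graphs}\label{sec:background}

This section fixes the setting and states the results which we quote from the literature.

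\begin{sit}\label{sit:cover} Fix $h\geq 1$, $m\geq 2$ and $b\geq m-1$. Let $\mathcal H$ be the moduli space of degree-$m$ covers $\pi:X\to Y$ of smooth curves, where $Y$ has genus $h$, and $\pi$ is simply branched over $2b$ points and has monodromy group $S_m$. The genus of $X$ is
$$g=m(h-1)+b+1.$$
\end{sit}

The space $\mathcal H$ is smooth over the moduli stack of curves of genus $h$, with irreducible fibers by Gabai and Kazez \cite{g-k}; see also \cite{ka2}. It is therefore irreducible, and a \textbf{general cover} means a general point of $\mathcal H$. For $m=2$, this includes all ramified double covers. The target of a general cover is a general curve of genus $h$.

We use the following classical facts, for which see \cite[Chapters V and VII]{acgh}. Suppose that $s\geq 1$. On any smooth curve of genus $g$, the locus $W^r_d$ is nonempty if $\rho\geq 0$, and its components have dimension at least $\rho$. On a general curve it is empty if $\rho<0$; otherwise it has pure dimension $\rho$, and its class is a positive multiple of $\theta^{ks}$. In particular, a general curve $Y$ of genus $h$ has
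\begin{equation}\label{eq:dr}
d_r(Y)=h+r-\lfloor h/k\rfloor.
\end{equation}

Next, let $\Gamma$ be a metric graph. For a continuous piecewise linear function $\psi$ with integer slopes, we take the coefficient of $\dv\psi$ at a point to be the sum of the outgoing slopes. A divisor $D$ has \textbf{rank at least $r$} if for every effective divisor $E$ of degree $r$ there is a $\psi$ with $D+\dv\psi\geq E$. The classes of degree $d$ with this property form a subset $W^r_d(\Gamma)$ of $\Pic^d(\Gamma)$. After choosing a base point, integration along paths identifies $\Pic^d(\Gamma)$ with the torus $\Omega(\Gamma)^*/H_1(\Gamma,\ZZ)$, where $\Omega(\Gamma)$ is the space of harmonic $1$-forms.

Let $K=\CC((t^{\RR}))$ be the field of Hahn series. It is complete and algebraically closed, with value group $\RR$.

\begin{thm}\label{thm:specialize} Let $X$ be a smooth curve over $K$ having a semistable model whose special fiber has only rational components. Let $\Gamma$ be the dual graph, where a node with local equation $xy=t^{\ell}$ gives an edge of length $\ell$. If $W^r_d(X)$ is nonempty of dimension $\delta$, then $W^r_d(\Gamma)$ contains a polytope of dimension $\delta$.
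\end{thm}

Indeed, tropicalization of the Jacobian agrees with specialization of divisors \cite{b-r}, specialization does not decrease rank \cite{ba,a-b}, and tropicalization preserves the dimension of subvarieties of a totally degenerate abelian variety \cite[Theorem 6.9]{gu}. These results are combined in the same way in \cite{pf1}.

\section{Divisors on chains with multiple edges}\label{sec:chains}

We now prove the combinatorial bound on which the rest of the paper depends.

\begin{sit}\label{sit:chain} Let $\Gamma$ be a metric graph with vertices $w_0,\dots,w_N$, whose edge set is the union of sets $B_1,\dots,B_N$, where $B_i$ consists of $n_i\geq 1$ edges directed from $w_{i-1}$ to $w_i$. We call $B_i$ the $i$th \textbf{link}. Assume that for each $i$, the lengths $\ell_e$ of the edges $e\in B_i$ are linearly independent over $\QQ$. The genus of $\Gamma$ is $g=\sum_i(n_i-1)$.
\end{sit}

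No independence is required between different links. This matters, since the graphs coming from covers have many isometric links.

\begin{thm}\label{thm:chain} In Situation \ref{sit:chain}, suppose that $r\geq 0$ and $s\geq 1$. Then every polytope contained in $W^r_d(\Gamma)$ has dimension at most
$$\rho+\sum_{i=1}^N\e(n_i).$$
In particular, $W^r_d(\Gamma)$ is empty if this number is negative.
\end{thm}

We attach an arithmetic progression to each edge. Coincidences among these progressions impose independent conditions on a divisor class, and we will see that a divisor of high rank must have many of them.

\begin{notn}\label{not:prog} Let $D$ be a divisor on $\Gamma$. For an edge $e\in B_i$, let $y(P)$ be the distance along $e$ from $w_{i-1}$ to $P$, and set
$$\xi_e=\sum_P D(P)\,y(P),$$
the sum being over the interior points of $e$. For $\tau\in\RR$, let $\mu_i(\tau)$ be the number of $e\in B_i$ with $\tau\in\xi_e+\ell_e\ZZ$. Finally, set
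$$\kappa_i(D)=\sum_{\tau:\,\mu_i(\tau)>0}(\mu_i(\tau)-1),\qquad \kappa(D)=\sum_{i=1}^N\kappa_i(D).$$
\end{notn}

\begin{lem}\label{lem:forest} We have $\kappa_i(D)\leq n_i-1$ for each $i$. Moreover, for any $c$, the classes of the degree-$d$ divisors with $\kappa(D)\geq c$ lie in the image of a countable union of affine subspaces of $\Omega(\Gamma)^*$, each of codimension at least $c$.
\end{lem}

\begin{proof} Fix $i$. Form the bipartite graph whose vertices are the edges $e\in B_i$ and the numbers $\tau$ with $\mu_i(\tau)\geq 2$, joining $e$ to $\tau$ when $\tau\in\xi_e+\ell_e\ZZ$. Suppose that it has a cycle $\tau_1,e_1,\dots,\tau_q,e_q$. Reading indices modulo $q$, each $\tau_{a+1}-\tau_a$ is a nonzero integer multiple of $\ell_{e_a}$. These differences sum to zero, contradicting the independence of the lengths. The graph is thus a forest. For any finite set $T$ of its vertices $\tau$, counting edges gives $\sum_{\tau\in T}\mu_i(\tau)\leq n_i+\#T-1$, which proves the first assertion.

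Take $w_0$ as base point, and let $\widetilde D\in\Omega(\Gamma)^*$ be a lift of the class of $D$. For $e,e'\in B_i$, the form $de-de'$ is harmonic, and
$$\langle\widetilde D,de-de'\rangle\in\xi_e-\xi_{e'}+\ell_e\ZZ+\ell_{e'}\ZZ.$$
If $e$ and $e'$ are joined to a common $\tau$, this value lies in the countable set $\ell_e\ZZ+\ell_{e'}\ZZ$. For each vertex $\tau$, choose a neighbor $e_\tau$, and take the forms $de-de_\tau$ as $e$ runs over its other neighbors. The pairs $\{e,e_\tau\}$ are the edges of a forest on the set $B_i$, obtained from the previous forest by contracting the edge from each $\tau$ to $e_\tau$. Hence these $\kappa_i(D)$ forms are linearly independent. Forms from different links are supported on different edges, so we have $\kappa(D)$ independent linear functionals, drawn from a fixed finite set, whose values on $\widetilde D$ lie in a fixed countable set.
\end{proof}

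\begin{prop}\label{prop:partitions} Let $D$ be a divisor of degree $d$ and rank at least $r$ on $\Gamma$. Then there are partitions
$$\emptyset=\lambda^0\subseteq\lambda^1\subseteq\dots\subseteq\lambda^N,$$
with rows indexed by $0,\dots,r$, such that $\lambda^N_r\geq s$, and such that for each $i\geq 1$ the rows can be divided into intervals $J_\tau$, indexed by distinct real numbers $\tau$, with the following properties. Write $u_\tau=\#J_\tau$.
\begin{itemize}
\item[(I)] We have $1\leq u_\tau\leq\mu_i(\tau)$.
\item[(II)] The parts $\lambda^i_j$ for $j\in J_\tau$ have a common value $c_\tau$, and
$$\lambda^{i-1}_j\geq c_\tau-(\mu_i(\tau)-u_\tau)\quad\text{for }j\in J_\tau.$$
\item[(III)] The sets of integers $C_\tau=\{c: c_\tau-(\mu_i(\tau)-u_\tau)<c\leq c_\tau\}$ are pairwise disjoint.
\end{itemize}
In particular, $\lambda^i\smallsetminus\lambda^{i-1}$ is contained in the union of the rectangles $J_\tau\times C_\tau$.
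\end{prop}

\begin{proof} We start by translating the rank condition into inequalities. Let $\delta_e$ be the degree of $D$ on the interior of $e$, and define
$$\gamma_0=0,\qquad \gamma_i=\gamma_{i-1}+D(w_{i-1})+\sum_{e\in B_i}\delta_e-n_i,$$
so that $\gamma_N+D(w_N)=d-g-N$. For $1\leq i\leq N$, set
$$F_i(\tau)=\gamma_i+\sum_{e\in B_i}\left\lceil\frac{\tau-\xi_e}{\ell_e}\right\rceil.$$

Let $E=\sum_i E_iw_i$ be effective of degree $r$, choose $\psi$ with $D+\dv\psi\geq E$, and put $\tau_i=\psi(w_i)-\psi(w_{i-1})$. On an edge $e\in B_i$, the function
$$y\mapsto\psi(y)+\sum_P D(P)\max(0,y-y(P)),$$
with $P$ running over the interior of $e$, is convex with integer slopes. Its average slope is $\delta_e+(\tau_i-\xi_e)/\ell_e$. Hence the initial slope of $\psi$ along $e$ is at most $\delta_e+\lfloor(\tau_i-\xi_e)/\ell_e\rfloor$, and the final slope of $\psi$ is at least $\lceil(\tau_i-\xi_e)/\ell_e\rceil$. The floor and ceiling here agree for $\mu_i(\tau_i)$ of the edges, and differ by one for the others. Summing over the edges at each vertex, we obtain
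\begin{align}
F_{i-1}(\tau_{i-1})+E_{i-1}&\leq F_i(\tau_i)+\mu_i(\tau_i)\qquad(1\leq i\leq N),\label{eq:vertex}\\
F_N(\tau_N)+E_N&\leq d-g-N,\label{eq:last}
\end{align}
where $F_0(\tau_0)$ is read as $0$.

The function $F_i$ is a nondecreasing, left continuous step function, unbounded in both directions, which jumps by $\mu_i(\tau)$ immediately after $\tau$. The sets
$$I_\tau=\{F_i(\tau)+1,\dots,F_i(\tau)+\mu_i(\tau)\},\qquad\mu_i(\tau)>0,$$
therefore partition $\ZZ$. Define $f_i:\ZZ\to\ZZ$ by $f_i(a)=F_i(\tau)$ for $a\in I_\tau$. For any real $\tau'$ we have
\begin{equation}\label{eq:monotone}
a\leq F_i(\tau')+\mu_i(\tau')\quad\Longrightarrow\quad f_i(a)\leq F_i(\tau').
\end{equation}
Indeed, if $a\in I_\tau$ and $\tau'<\tau$, then $F_i(\tau')+\mu_i(\tau')\leq F_i(\tau)<a$. So the hypothesis forces $\tau'\geq\tau$.

Now put $a_0=E_0$ and $a_i=f_i(a_{i-1})+E_i$. These numbers depend only on $D$ and $E_0,\dots,E_i$. Induction using \eqref{eq:vertex} and \eqref{eq:monotone} gives $a_i\leq F_i(\tau_i)+E_i$. By \eqref{eq:last},
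\begin{equation}\label{eq:test}
a_N\leq d-g-N
\end{equation}
for every choice of nonnegative $E_0,\dots,E_N$ with sum $r$.

We next define strictly increasing sequences $A_i(0)<\dots<A_i(r)$, beginning with $A_0(j)=j$. Given $A_{i-1}$, let $J_\tau=\{j:A_{i-1}(j)\in I_\tau\}$, retaining only the nonempty sets. They are intervals, and satisfy (I). If $j_\tau$ is the least element of $J_\tau$, put
$$A_i(j)=F_i(\tau)+j-j_\tau\qquad\text{for }j\in J_\tau.$$
Then $A_i(j)+1\in I_\tau$, so $A_i$ is again strictly increasing. Since
$$A_i(j)=f_i(A_{i-1}(j_\tau))+(j-j_\tau),$$
we see by induction that $A_i(j)$ is the value of $a_i$ for some nonnegative $E_0,\dots,E_i$ with sum $j$. Thus \eqref{eq:test} gives $A_N(r)\leq d-g-N$.

Finally, set $\lambda^i_j=j-i-A_i(j)$. This is nonincreasing in $j$, it vanishes for $i=0$, and $\lambda^N_r\geq g-d+r=s$. On $J_\tau$ it has the constant value $c_\tau=j_\tau-i-F_i(\tau)$. Because $A_{i-1}$ maps $J_\tau$ increasingly into $I_\tau$, we have
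$$1\leq A_{i-1}(j)-F_i(\tau)-(j-j_\tau)\leq\mu_i(\tau)-u_\tau+1$$
for $j\in J_\tau$. This says that $0\leq\lambda^i_j-\lambda^{i-1}_j\leq\mu_i(\tau)-u_\tau$, giving (II) and the containments. If $J_{\tau'}$ is the interval following $J_\tau$, then $j_{\tau'}=j_\tau+u_\tau$ and $F_i(\tau')\geq F_i(\tau)+\mu_i(\tau)$. Hence $c_{\tau'}\leq c_\tau-(\mu_i(\tau)-u_\tau)$, which gives (III).
\end{proof}

The next lemma counts the boxes contributed by one link.

\begin{lem}\label{lem:count} Fix $i$, let $T$ be a nonempty finite set of real numbers, and for $\tau\in T$ let $u_\tau,v_\tau$ be positive integers with $u_\tau+v_\tau\leq\mu_i(\tau)$. Set $\alpha=\sum_{\tau\in T}(u_\tau-1)$ and $\beta=\sum_{\tau\in T}(v_\tau-1)$. Then
$$\alpha+\beta\leq n_i-2\qquad\text{and}\qquad\sum_{\tau\in T}u_\tau v_\tau\leq\kappa_i(D)+\alpha\beta.$$
\end{lem}

\begin{proof} We have
$$\alpha+\beta+\#T=\sum_{\tau\in T}(u_\tau+v_\tau-1)\leq\kappa_i(D).$$
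The first inequality now follows from Lemma \ref{lem:forest}. For the second, write $u_\tau v_\tau=(u_\tau+v_\tau-1)+(u_\tau-1)(v_\tau-1)$, and note that $\sum_\tau(u_\tau-1)(v_\tau-1)\leq\alpha\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}] Let $D$ have degree $d$ and rank at least $r$, and apply Proposition \ref{prop:partitions}. Fix $i$, let $v_\tau=\#(C_\tau\cap\{1,\dots,s\})$, and let $T$ be the set of $\tau$ with $v_\tau>0$. The number of boxes of $\lambda^i\smallsetminus\lambda^{i-1}$ in the first $s$ columns is at most $\sum_{\tau\in T}u_\tau v_\tau$. Since the $J_\tau$ are disjoint, as are the $C_\tau$, we have $\sum_\tau u_\tau\leq r+1$ and $\sum_\tau v_\tau\leq s$. If $T$ is nonempty, the numbers of Lemma \ref{lem:count} thus satisfy $\alpha\leq r$ and $\beta\leq s-1$, and so there are at most $\kappa_i(D)+\e(n_i)$ such boxes. This bound also holds if $T$ is empty.

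The partition $\lambda^N$ has $ks$ boxes in its first $s$ columns. Summing over $i$ gives
$$\kappa(D)\geq ks-\sum_i\e(n_i).$$
A polytope cannot be covered by countably many affine subspaces of smaller dimension. Lemma \ref{lem:forest} therefore gives the bound $g-ks+\sum_i\e(n_i)$. If this is negative, no such $D$ exists, since $\kappa(D)\leq g$.
\end{proof}

\section{Dimension bounds for general covers}\label{sec:covers}

In this section we realize the graphs of \S\ref{sec:chains} by covers, and obtain the following.

\begin{thm}\label{thm:main} In Situation \ref{sit:cover}, let $X\to Y$ be a general cover, and let $b_1,\dots,b_{m-1}$ be positive integers with sum $b$. If $r\geq 0$ and $s\geq 1$, then
$$\dim W^r_d(X)\leq\rho+\sum_{i=1}^{m-1}\e(b_i).$$
\end{thm}

\begin{prop}\label{prop:realize} With $b_i$ as above, there is a cover $X\to Y$ in $\mathcal H(K)$ such that $X$ satisfies the hypothesis of Theorem \ref{thm:specialize}, and its dual graph is as in Situation \ref{sit:chain}, with
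$$(n_1,\dots,n_N)=(\underbrace{2,\dots,2}_{h},b_1,\underbrace{2,\dots,2}_{h},b_2,\dots,b_{m-1},\underbrace{2,\dots,2}_{h}).$$
\end{prop}

\begin{proof} Let $Y_0$ be a nodal curve with smooth rational components $Z_0,\dots,Z_h$, in which consecutive components meet twice and there are no other nodes. It has genus $h$. Choose pairwise disjoint sets $\Sigma_1,\dots,\Sigma_{m-1}$ of smooth points of $Y_0$ with $\#\Sigma_i=b_i$, placing $\Sigma_i$ on $Z_h$ for odd $i$ and on $Z_0$ for even $i$. Let $\Sigma$ be their union. Let $R$ be the power series ring over $\CC$ with one variable $t_P$ for each $P$ which is either a node of $Y_0$ or a point of $\Sigma$. There is a projective deformation $\mathcal Y$ of $Y_0$ over $R$ with local equation $xy=t_P$ at each node $P$. Let $\widehat{\mathcal Y}$ be its completion along $Y_0$.

We associate a finite flat cover of $\widehat{\mathcal Y}$ to any finite set $\Lambda$ with an action of $S_m$. Over the open set $U=\widehat{\mathcal Y}\smallsetminus\Sigma$, take $U\times\Lambda$. For $P\in\Sigma_i$, choose an affine neighborhood $U_P$ which contains no node and no other point of $\Sigma$, together with a function $z$ on $U_P$ whose reduction has a simple zero at $P$ and no other zero. Over $U_P$, take one copy of $U_P$ for each element of $\Lambda$ fixed by the transposition $(i,i+1)$, and one copy of the double cover
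$$w^2=z^2+t_P$$
for each pair of elements which it exchanges. On $U\cap U_P$ the function $z$ is a unit, so this double cover splits into the sheets $w=\pm z(1+t_P/z^2)^{1/2}$. We identify them with the two sheets of $U\times\Lambda$ indexed by the pair, and glue the remaining sheets according to their labels. Since $U_P\cap U_{P'}\subseteq U$ for $P\neq P'$, this defines a cover of $\widehat{\mathcal Y}$. By Grothendieck's existence theorem, it comes from a finite flat cover $\mathcal X_\Lambda\to\mathcal Y$, and the construction is functorial in $\Lambda$.

The special fiber of $\mathcal X_\Lambda$ is obtained from $Y_0\times\Lambda$ by joining, at each point of $\Sigma_i$, the sheets exchanged by $(i,i+1)$. Each resulting node has equation $(w-z)(w+z)=t_P$. Choose positive real numbers $\ell_P$ which are linearly independent over $\QQ$, and base change to the valuation ring of $K$ by $t_P\mapsto t^{\ell_P}$. The generic fibers $X_\Lambda$ and $Y$ are smooth. Adjacent transpositions generate $S_m$, so if $\Lambda$ is transitive then the special fiber is connected. As it is also reduced, $X_\Lambda$ is then connected.

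Take $X=X_{\{1,\dots,m\}}$. It has two simple branch points, given by $z^2=-t_P$, for each $P\in\Sigma$, and no others. Taking instead $\Lambda=S_m$ gives a connected Galois cover with group $S_m$, whose quotient by $S_{m-1}$ is $X$. Hence the monodromy group of $X\to Y$ is $S_m$. Finally, the dual graph consists of $m$ copies of the dual graph of $Y_0$, with the $i$th and $(i+1)$st copies joined by $b_i$ edges. These joins occur at alternate ends, so the graph is a chain of the stated form, and the lengths within each link are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] By Theorems \ref{thm:specialize} and \ref{thm:chain}, the bound holds for the cover of Proposition \ref{prop:realize}. The dimension of $W^r_d$ is upper semicontinuous in families of smooth curves, its emptiness is an open condition, and both are unaffected by field extension. Since $\mathcal H$ is irreducible, the bound holds for a general cover.
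\end{proof}

We say that a curve is \textbf{Brill--Noether general} if, whenever $r\geq 0$ and $s\geq 1$, its locus $W^r_d$ is empty for $\rho<0$ and has dimension $\rho$ otherwise. By Clifford's theorem, only finitely many pairs $(r,d)$ are involved.

\begin{cor}\label{cor:general} In Situation \ref{sit:cover}, let $X\to Y$ be a general cover.
\begin{itemize}
\item[(I)] For $b_i$ as in Theorem \ref{thm:main}, every $\fg^r_d$ on $X$ satisfies
$$\rho\geq-\sum_{i=1}^{m-1}\left\lfloor\frac{(b_i-2)^2}{4}\right\rfloor.$$
\item[(II)] If $b\leq 3(m-1)$, then $X$ is Brill--Noether general. For even $h$, the converse holds as well.
\end{itemize}
\end{cor}

\begin{proof} Part (I) is trivial for $s\leq 0$, and otherwise follows from $\e(n)\leq\lfloor(n-2)^2/4\rfloor$. If $b\leq 3(m-1)$, we may choose every $b_i$ to be at most $3$, and then every $\e(b_i)$ is zero. For the converse, if $h$ is even then $Y$ has a pencil of degree $h/2+1$. Its pullback has
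$$\rho=m(h+2)-g-2=3(m-1)-b,$$
which is negative when $b>3(m-1)$.
\end{proof}

\section{Covers of arbitrary degree: series of small rank}\label{sec:small-rank}

Pulling back from $Y$ shows that $d_r(X)\leq m\,d_r(Y)$. We now show that equality holds once $b/(m-1)$ is large compared with $r$, however large $h$ may be.

\begin{thm}\label{thm:small-rank} In Situation \ref{sit:cover}, let $X\to Y$ be a general cover, and let $r\geq 1$.
\begin{itemize}
\item[(I)] If $b\geq(m-1)(2r+1)$, then for every $d'$, the curve $X$ has a $\fg^r_{md'}$ if and only if $Y$ has a $\fg^r_{d'}$.
\item[(II)] If $b\geq(m-1)(3r+1)$, then
$$d_r(X)=m\,d_r(Y)=m\left(h+r-\left\lfloor\frac{h}{r+1}\right\rfloor\right).$$
\end{itemize}
\end{thm}

The first part follows from Theorem \ref{thm:main}. The second needs the shapes of the partitions as well as their sizes, in the following form.

\begin{lem}\label{lem:rounding} In Proposition \ref{prop:partitions}, suppose that $r\geq 1$. If $n_i=2$, then $|\lambda^i|\leq|\lambda^{i-1}|+1$. If $n_i\geq 3k-2$, then
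$$|\lambda^i|\leq k\left\lfloor|\lambda^{i-1}|/k\right\rfloor+k(n_i-k).$$
\end{lem}

\begin{proof} Write $n=n_i$ and $v_\tau=\mu_i(\tau)-u_\tau$, and let $T$ be the set of $\tau$ with $v_\tau>0$. If $T$ is nonempty, Lemmas \ref{lem:forest} and \ref{lem:count} give
\begin{equation}\label{eq:growth}
|\lambda^i|-|\lambda^{i-1}|\leq n-1+\alpha(n-2-\alpha)=(\alpha+1)(n-1-\alpha),
\end{equation}
where $\alpha=\sum_{\tau\in T}(u_\tau-1)\leq n-2$. If $T$ is empty, no boxes are added, and \eqref{eq:growth} holds with $\alpha=0$. This proves the assertion for $n=2$.

Now let $n\geq 3k-2$. Suppose first that a single interval $J_\tau$ contains all $k$ rows. By Proposition \ref{prop:partitions} (II), the partition $\lambda^i$ is then a rectangle of width at most $\lambda^{i-1}_r+n-k$. Since $\lambda^{i-1}_r\leq\lfloor|\lambda^{i-1}|/k\rfloor$, the assertion follows.

Otherwise $\alpha\leq k-2$. As $k-1\leq n/2$, the right side of \eqref{eq:growth} is at most
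$$(k-1)(n-k+1)=k(n-k)-(n-2k+1)\leq k(n-k)-(k-1).$$
The assertion now follows from $|\lambda^{i-1}|\leq k\lfloor|\lambda^{i-1}|/k\rfloor+k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small-rank}] For (I), one direction is given by pullback. For the other, choose all $b_i\geq 2r+1$. The function $\alpha(b_i-2-\alpha)$ is nondecreasing on the integers $0\leq\alpha\leq r$, so $\e(b_i)\leq r(b_i-r-2)$. If $X$ has a $\fg^r_{md'}$, we obtain
$$0\leq\rho(g,r,md')+r\bigl(b-(m-1)(r+2)\bigr).$$
For $s\geq 1$ this is Theorem \ref{thm:main}, and for $s\leq 0$ both terms are nonnegative. Substituting $g=m(h-1)+b+1$ shows that the right side equals $m\,\rho(h,r,d')$. Hence $Y$ has a $\fg^r_{d'}$.

For (II), choose all $b_i\geq 3r+1=3k-2$, and let $\Gamma$ be the graph of Proposition \ref{prop:realize}. Suppose that $\Gamma$ has a divisor of degree $d$ and rank at least $r$, and form the partitions of Proposition \ref{prop:partitions}. Set
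$$x_j=j\lfloor h/k\rfloor+\sum_{i=1}^{j}(b_i-k)\qquad(0\leq j\leq m-1).$$
We claim that the partition at the start of the $(j+1)$st copy of the dual graph of $Y_0$ has at most $kx_j$ boxes. This is clear for $j=0$. Assuming it for $j$, Lemma \ref{lem:rounding} shows that the partition $\lambda$ at the end of that copy has at most $kx_j+h$ boxes, so that
\begin{equation}\label{eq:sheet}
\lfloor|\lambda|/k\rfloor\leq x_j+\lfloor h/k\rfloor.
\end{equation}
If $j<m-1$, applying the lemma to the next link gives the claim for $j+1$.

Since $s\leq\lambda^N_r\leq\lfloor|\lambda^N|/k\rfloor$, the case $j=m-1$ of \eqref{eq:sheet} gives
$$g-d+r\leq m\lfloor h/k\rfloor+b-(m-1)k.$$
Equivalently, $d\geq m(h+r-\lfloor h/k\rfloor)$. By Theorem \ref{thm:specialize} and the irreducibility of $\mathcal H$, a general cover has no $\fg^r_d$ of smaller degree. By \eqref{eq:dr}, this degree is attained by a pullback.
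\end{proof}

\begin{rem} For $r=1$ and odd $h$, the hypothesis of (II) cannot be weakened. If $b=4m-5$, then $g=m(h+3)-4$, and every curve of this genus has gonality less than $m(h+3)/2=m\,d_1(Y)$.

Pullbacks also show that Corollary \ref{cor:general} (I) is sharp in every covering degree. If $r+1$ divides $h$ and every $b_i$ equals $2r+2$, then a series of rank $r$ with Brill--Noether number zero on $Y$ pulls back to one with $\rho=-(m-1)r^2$.
\end{rem}

\section{Double covers}\label{sec:double}

For $m=2$ we have $g=2h+b-1$, and Theorem \ref{thm:main} gives the exact existence condition in even degree, with no restriction on the rank.

\begin{thm}\label{thm:double} Let $\pi:X\to Y$ be a general double cover of a curve of genus $h\geq 1$, branched at $2b\geq 2$ points. Suppose that $r\geq 0$, that $s\geq 1$, and that $d$ is even. Then $W^r_d(X)$ is nonempty if and only if
$$\rho+\e(b)\geq 0.$$
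\end{thm}

Series pulled back from $Y$ do not suffice to prove this. We use line bundles which are invariant under the involution, and count their anti-invariant sections along with the invariant ones. The next statement holds for $d$ of either parity.

\begin{prop}\label{prop:exist} Let $\pi$ be as in Theorem \ref{thm:double}, and let $r\geq 0$ and $s\geq 1$. Suppose that there are integers $u,v$ such that
\begin{itemize}
\item[(I)] $0\leq u\leq k$, $0\leq v\leq s$ and $u+v\leq b$;
\item[(II)] $u\equiv k$ and $v\equiv s$ modulo $2$;
\item[(III)] $ks-uv\leq 2h$.
\end{itemize}
Then $W^r_d(X)$ is nonempty, of dimension at least $h-(ks-uv)/2$.
\end{prop}

\begin{proof} Write $\pi_*\sO_X=\sO_Y\oplus\eta^{-1}$, where $\deg\eta=b$. Let $\Delta$ be a sum of $b-u-v$ distinct ramification points. An invariant function has even order at a ramification point, and an anti-invariant function has odd order, so
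$$\pi_*\sO_X(\Delta)=\sO_Y\oplus\sN,\qquad\sN=\eta^{-1}(\pi_*\Delta).$$
Here $\deg\sN=-u-v$. Define nonnegative integers
$$k_\pm=\frac{k\pm u}{2},\qquad s_\pm=\frac{s\mp v}{2}.$$
Let $\mathcal P$ be the component of $\Pic(Y)$ on which $\chi(\sM)=k_+-s_+$. For $\sM\in\mathcal P$ we have $\chi(\sM\otimes\sN)=k_--s_-$. Consider the loci
$$Z_+=\{\sM\in\mathcal P:h^0(\sM)\geq k_+\},\qquad Z_-=\{\sM\in\mathcal P:h^0(\sM\otimes\sN)\geq k_-\}.$$
By (III),
$$k_+s_++k_-s_-=\frac{ks-uv}{2}\leq h.$$
If $k_\pm s_\pm=0$, then $Z_\pm=\mathcal P$. Otherwise $Z_\pm$ is a translate of a Brill--Noether locus of the general curve $Y$. In either case it has pure codimension $k_\pm s_\pm$, and its class is a positive multiple of $\theta^{k_\pm s_\pm}$. The product of the two classes is nonzero. Hence $Z_+\cap Z_-$ is nonempty, and has dimension at least $h-(ks-uv)/2$.

For $\sM$ in this intersection, let $\sL=\pi^*\sM\otimes\sO_X(\Delta)$. Then $\pi_*\sL=\sM\oplus(\sM\otimes\sN)$, so $h^0(\sL)\geq k$ and $\chi(\sL)=k-s$. The latter equality says that $\deg\sL=d$. Since $\pi^*$ has finite fibers, the proposition follows.
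\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}] Necessity is the case $m=2$ of Theorem \ref{thm:main}. For sufficiency we may assume that $\rho<0$, so that $\e(b)>0$ and $b\geq 4$. Since $d=g-1+k-s$ is even,
\begin{equation}\label{eq:parity}
k+s\equiv b\pmod 2.
\end{equation}
If $k+s\leq b$, Proposition \ref{prop:exist} applies with $u=k$ and $v=s$.

Suppose then that $k+s>b$. Increasing $\alpha$ or $\beta$ does not decrease $\alpha\beta$, so the maximum in Definition \ref{def:excess} is attained with $\alpha+\beta=b-2$. Put $u=\alpha+1$ and $v=\beta+1$. Then $1\leq u\leq k$, $1\leq v\leq s$ and $u+v=b$, and
$$0\leq\rho+\e(b)=(2h+b-1-ks)+(u-1)(v-1)=2h-ks+uv.$$
If $u\equiv k$ modulo $2$, then $v\equiv s$ by \eqref{eq:parity}, and Proposition \ref{prop:exist} applies.

Otherwise $u\not\equiv k$ and $v\not\equiv s$, and in particular $u<k$ and $v<s$. Set $(u',v')=(u+1,v-1)$ if $u\leq v$, and $(u',v')=(u-1,v+1)$ if $u>v$. This pair satisfies conditions (I) and (II) of the proposition, and
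$$u'v'=uv+|u-v|-1\geq uv-1.$$
Thus $2h-ks+u'v'\geq-1$. But this integer is even by (II), so it is nonnegative. Condition (III) therefore holds for $(u',v')$, and the proof is complete.
\end{proof}

\begin{cor}\label{cor:sequence} Let $\pi$ be as in Theorem \ref{thm:double}, and fix $r\geq 1$. Let $d_0$ be the least integer $d$ such that either $d\geq g+r$, or $d<g+r$ and $\rho+\e(b)\geq 0$. If $d_0$ is even, then $d_r(X)=d_0$. If $d_0$ is odd, then $d_r(X)$ is $d_0$ or $d_0+1$, and it is $d_0+1$ when $b\geq 3r+1$.
\end{cor}

\begin{proof} Theorem \ref{thm:main} gives $d_r(X)\geq d_0$. Increasing $d$ by one increases $\rho$ by $r+1$ and decreases $\e(b)$ by at most $r$, so the condition defining $d_0$ holds for all $d\geq d_0$. By Theorem \ref{thm:double} and Riemann--Roch, $X$ has a $\fg^r_d$ for every even $d\geq d_0$. Finally, if $b\geq 3r+1$, then $d_r(X)$ is even by Theorem \ref{thm:small-rank} (II).
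\end{proof}

\begin{ex} Take $h=6$ and $b=4$, so that $g=15$. For $(r,d)=(3,14)$ we have $\rho=-1$ and $\e(4)=1$. Thus $W^3_{14}(X)$ is nonempty by Theorem \ref{thm:double}, and finite by Theorem \ref{thm:main}. None of these series is pulled back from $Y$, which has no $\fg^3_7$. The construction of Proposition \ref{prop:exist} provides three invariant sections and one anti-invariant section.
\end{ex}

\begin{ex}\label{ex:odd} The parity hypothesis in Theorem \ref{thm:double} cannot be removed. Let $h$ be odd and $b=4$, and take $(r,d)=(1,h+2)$. Then again $\rho=-1$ and $\e(4)=1$. However, Theorem \ref{thm:small-rank} (II) shows that $X$ has gonality $h+3$, so $W^1_{h+2}(X)$ is empty.
\end{ex}

\end{document}
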